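\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\mathrm{d}}

\title{One hash table and a random order:\\ a short proof for approximate nearest neighbors among curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Emiris and Psarros showed how to answer $(1+\epsilon)$-approximate nearest neighbor queries among $n$ curves of at most $m$ vertices in $\RR^d$. Their result holds for a family of distances that contains Dynamic Time Warping and the discrete Fr\'echet distance. We give a short, self-contained proof of their theorem. The data are put in random order, and a query repeatedly jumps to the first data point in a slightly smaller ball around itself. The jumps are read from a hash table, which is filled by running the same procedure on the data points. No embedding, approximate Voronoi diagram, or reduction to near neighbor search is needed. The expected space and preprocessing time are $n\log n\cdot O(1/\epsilon)^{2dm+1}$, the expected query time is $O(9^m dm\log n)$, and every answer is correct.
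\end{abstract}

\section{Introduction}

Trajectories and time series are usually stored as polygonal curves, that is, as finite sequences of points. A basic task is to find, in a large collection of such curves, one that is nearly as close to a query as the closest one.

\begin{definition}[ANN]
Let $\dist$ be a distance function, $\mathcal V$ a collection of $n\ge 2$ objects, and $\epsilon\in(0,1/2]$. An \emph{approximate nearest neighbor} (ANN) data structure for $\mathcal V$ receives a query $Q$ and returns some $W\in\mathcal V$ with
\[
\dist(W,Q)\le(1+\epsilon)\min_{V\in\mathcal V}\dist(V,Q).
\]
\end{definition}

Our data and query curves have at most $m$ vertices, which lie in $\RR^d$. To compare two curves, one pairs their vertices in an order-preserving way and takes the $\ell_p$ norm of the Euclidean distances between paired vertices. The minimum over all pairings is the \emph{$\ell_p$-distance} (Definition~\ref{def:dist}). For $p=1$ it is Dynamic Time Warping (DTW), which violates the triangle inequality. For $p=\infty$ it is the Discrete Fr\'echet Distance (DFD).

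As is usual for grid-based structures, we charge unit cost for operations on real numbers, including floors, powers and logarithms. A hash table operation on a key of $k$ integers takes $O(k)$ expected time. The notation $\tilde O$ suppresses factors that are polylogarithmic in its argument or polynomial in $1/\epsilon$.

\subsection{Previous work}

Early structures for curves, due to Indyk~\cite{I02} and to Driemel and Silvestri~\cite{DS17}, have large approximation factors. Emiris and Psarros~\cite{EP} reached $1+\epsilon$ for every $\ell_p$-distance. Their proof has three stages. Enumerating the pairings reduces the problem to $\ell_p$-products of Euclidean spaces. A Gaussian projection, analyzed by moment estimates and a net argument, maps each product into $\ell_p$. The approximate Voronoi diagrams of Har-Peled, Indyk and Motwani~\cite{HIM12} then answer the queries.

The simplest approach we know of is that of Filtser, Filtser and Katz~\cite{FFK}. They drop the projection and tabulate an answer for every grid curve close to the data. This solves the \emph{near} neighbor problem, in which the search radius is fixed in advance, with query time $O(dm)$. For \emph{nearest} neighbors they refer to the general reduction in~\cite{HIM12}. That reduction deals with the unbounded range of possible radii. It recursively clusters the data into approximate connected components and builds near neighbor structures for a range of radii at each node of the recursion. It is proved for metrics, but for DTW it can be applied to each pairing separately. Thus both routes rely on a substantial external result to find the scale of the query.

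For point sets, searching along a random order is an old idea. It underlies the randomized neighborhood graph of Arya and Mount~\cite{AM93}, which has quadratic preprocessing time, and the structures of Clarkson~\cite{C99} and of Karger and Ruhl~\cite{KR02}; see also~\cite{DGGS}. Har-Peled, Raichel and Robson~\cite{HRR} walk forward along a greedy permutation instead. Their query time depends on the spread of the data, a dependence that Giliberti et al.~\cite{GHSV} remove with an auxiliary structure. These methods do not directly give the theorem of~\cite{EP}, which requires preprocessing near-linear in $n$ and query time near-linear in $d$, with no assumption on the data.

\subsection{Our contribution}

The main theorem of~\cite{EP} is a randomized ANN structure for the $\ell_p$-distance, with success probability $1/2$ and the bounds in the first three rows of Table~\ref{tab}. We prove it, with better bounds and for all $1\le p\le\infty$ at once, as Theorem~\ref{thm:curves}. The proof cites no other result.

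\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}\hline
Distance & Space & Query & Source\\ \hline\hline
$1\le p\le2$ & $\tilde O\big(n\,2^{O(dm\alpha_{p,\epsilon})}\big)$ & $\tilde O(d\,2^{4m}\log n)$ & \cite{EP}\\
$2<p<\infty$ & $\tilde O\big(n\,(\frac d{p\epsilon}+2)^{O(dm\alpha_{p,\epsilon})}\big)$ & $\tilde O(d\,2^{4m+p}\log n)$ & \cite{EP}\\
$p=\infty$ & $\tilde O(dm^2n)(\frac d{\log m}+2)^{O(m^{O(1/\epsilon)}d\log(1/\epsilon))}$ & $\tilde O(d\,m^{O(1/\epsilon)}2^{4m}\log n)$ & \cite{EP}\\ \hline
all $p$, fixed radius & $n\cdot O(1/\epsilon)^{m(d+1)}$ & $O(dm)$ & \cite{FFK}\\ \hline
all $p$ & $n\log n\cdot O(1/\epsilon)^{2dm+1}$ & $O(9^m dm\log n)$ & Thm~\ref{thm:curves}\\ \hline
\end{tabular}
\caption{Structures with approximation factor $1+\epsilon$. In~\cite{EP} and here, the space bound also bounds the preprocessing time. The quantity $\alpha_{p,\epsilon}$ of~\cite{EP} is at least $\log(1/\epsilon)$ in both ranges of $p$.}
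\label{tab}
\end{table}

Several ingredients are borrowed. The enumeration of pairings is from~\cite{EP}, and tabulating answers on a grid is from~\cite{HIM12,FFK}. Walking forward in an ordering, and bounding the walk by the number of prefix minima, come from the work on point sets above.

What we add is Lemma~\ref{lem:scales}, which we have not found in the literature. It says that if any query jumps to a data point $x$ at some scale, then the search for $x$ itself passes through roughly that scale. So $x$ needs to be recorded at only logarithmically many scales, and one search finds them all. This observation, proved by two uses of the triangle inequality, replaces the reduction of~\cite{HIM12}.

We do not treat the additional results of~\cite{EP} for high dimension, namely their hashing trade-off for DTW and their bounds for DFD with large $d$. Nor do we improve on~\cite{FFK} for a fixed radius.

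Section~\ref{sec:prod} solves ANN in $\ell_p$-products of $\ell_2$, and Section~\ref{sec:curves} deduces the theorem for curves.

\section{$\ell_p$-products of $\ell_2$}\label{sec:prod}

The $\ell_p$-product of $t$ copies of $\ell_2^d$ is the space of sequences $y=(y_1,\dots,y_t)$ of points of $\RR^d$, with the norm $\|y\|_{p,2}=\big\|(\|y_1\|_2,\dots,\|y_t\|_2)\big\|_p$. We identify it with $\RR^D$, where $D=dt$. Scaling the norm does not change the ANN problem, so we work with $\|y\|=d^{-1/2}t^{-1/p}\|y\|_{p,2}$. This is the $p$-th power mean of the numbers $\|y_l\|_2/\sqrt d$, each of which is a quadratic mean of coordinates. Power means lie between the arithmetic mean and the maximum, so
\begin{equation}\label{eq:norm}
\|y\|_1/D\;\le\;\|y\|\;\le\;\|y\|_\infty .
\end{equation}
Write $B(c,s)$ for the closed ball with center $c$ and radius $s$ in this norm. Set
\[
\delta=\epsilon/14,\qquad \beta=1-\delta .
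\]
Since $\beta^k\ge1-k\delta$ for $k\ge1$, we have $\beta^{-7}\le1+\epsilon$ and $\beta^{13}\ge1/2$.

\subsection{Grid balls}

A \emph{grid ball} is a ball $B(\delta sz,s)$ with $z\in\ZZ^D$ and $s=\beta^k$ for some $k\in\ZZ$. Its key is $(k,z)$. For $q\in\RR^D$ and $r>0$, let $B[q,r]$ be the grid ball with
\[
\beta^6r<s\le\beta^5r,\qquad z=\lfloor q/(\delta s)\rfloor,
\]
where the floor is taken in each coordinate. Its key can be computed in time $O(D)$.

\begin{lemma}\label{lem:grid}
\begin{enumerate}
\item[(a)] $B(q,\beta^7r)\subseteq B[q,r]\subseteq B(q,\beta^4r)$.
\item[(b)] The grid balls of a given radius that contain a given point can be listed in time $O(1/\epsilon)^D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:norm}, the center of $B[q,r]$ is within distance $\delta s$ of $q$. Hence $B[q,r]$ lies between $B(q,\beta s)$ and $B(q,(1+\delta)s)$. Moreover $\beta s>\beta^7r$ and $(1+\delta)s\le s/\beta\le\beta^4r$.

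(b) Let $x$ be the point and $s$ the radius. Put $w=\lfloor x/(\delta s)\rfloor$ and $L=\lceil1/\delta\rceil+1$. If $x\in B(\delta sz,s)$, then $\|z-w\|\le L$, so $\|z-w\|_1\le DL$ by~\eqref{eq:norm}. At most $2^D\binom{DL+D}{D}\le(2\mathrm e(L+1))^D$ integer vectors $z$ satisfy the last inequality. Enumerate them and test each one in time $O(D)$.
\end{proof}

\subsection{Walking to a neighbor}

Fix a sequence $x_1,\dots,x_n\in\RR^D$, with repetitions allowed, and let
\[
\Delta_i(q)=\min_{h\le i}\|q-x_h\| .
\]

\begin{definition}[Walk]
The \emph{walk} of $q\in\RR^D$ starts at $x_1$. Suppose it is at $x_i$, and let $r=\|q-x_i\|$. If $r=0$, it stops. Otherwise it \emph{inspects} the ball $B[q,r]$. It jumps to the first point of the sequence that lies in this ball, and stops if there is none.
\end{definition}

\begin{lemma}\label{lem:walk}
The walk of any $q$ has the following properties.
\begin{enumerate}
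\item[(a)] If it visits $x_i$, then $\Delta_i(q)\ge\beta^3\|q-x_i\|$.
\item[(b)] If it jumps from $x_i$ to $x_j$, then $j>i$ and $\Delta_j(q)<\Delta_i(q)$.
\item[(c)] It stops at distance at most $\beta^{-7}\Delta_n(q)$ from $q$.
\item[(d)] If $q$ is fixed and the order of the points is uniformly random, then the expected number of points it visits is at most $1+\ln n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a)--(c) follow from Lemma~\ref{lem:grid}(a).

(a) This is clear for $i=1$. Otherwise $x_i$ is the first point in some ball $B[q,r]$. Then $\|q-x_i\|\le\beta^4r$, while every earlier point is at distance more than $\beta^7r\ge\beta^3\|q-x_i\|$ from $q$.

(b) With $r=\|q-x_i\|>0$, part (a) gives $\|q-x_j\|\le\beta^4r<\beta^3r\le\Delta_i(q)$. Both claims follow.

(c) If the walk stops at distance $r>0$, then $B(q,\beta^7r)$ contains no point of the sequence.

(d) By (b), the number of visited points is at most the number of distinct values among $\Delta_1(q),\dots,\Delta_n(q)$. For $i\ge2$, we have $\Delta_i(q)<\Delta_{i-1}(q)$ only if $x_i$ is the unique closest point to $q$ among the first $i$. This has probability at most $1/i$. Summing over $i$ gives the bound.
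\end{proof}

By (b), the walk of $q$ in a prefix $x_1,\dots,x_i$ is an initial segment of its walk in any longer prefix. This lets us predict the scales at which a data point can be needed.

\begin{lemma}\label{lem:scales}
Suppose that the walk of some $q$ jumps to $x_j$ after inspecting a ball of radius $s$. Then the walk of $x_j$ in $x_1,\dots,x_{j-1}$ visits a point whose distance $\rho$ from $x_j$ satisfies
\[
\rho/4\le s\le\rho/\delta .
\]
\end{lemma}

\begin{proof}
Let the jump start at $x_i$, where $i<j$, and let $r=\|q-x_i\|$. The point $x_j$ is within distance $\beta^4r$ of $q$. By Lemma~\ref{lem:walk}(a), the points $x_1,\dots,x_i$ are at distance at least $\beta^3r$ from $q$. The triangle inequality therefore gives
\[
\delta\beta^3r=\beta^3r-\beta^4r\;\le\;\Delta_i(x_j)\;\le\;\|x_j-x_i\|\;\le\;2r .
\]
Consider the walk of $x_j$ in $x_1,\dots,x_i$, which is an initial segment of its walk in $x_1,\dots,x_{j-1}$. By Lemma~\ref{lem:walk}(c), it stops at a distance $\rho$ between $\Delta_i(x_j)$ and $\beta^{-7}\Delta_i(x_j)$. Hence $s\le\beta^3r\le\rho/\delta$ and $s>\beta^6r\ge\beta^{13}\rho/2\ge\rho/4$.
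\end{proof}

\subsection{The data structure}

Put the data in uniformly random order $x_1,\dots,x_n$. We keep one hash table, initially empty, which assigns \emph{labels} in $\{1,\dots,n\}$ to some grid balls. To \emph{search} for $q$, proceed as in the walk of $q$, but use the table for the jumps: move to $x_h$ if the inspected ball has label $h$, and stop if it has no label.

The table is built in rounds $j=2,\dots,n$. Round $j$ is as follows.
\begin{quote}
Search for $x_j$, and note its distances to the visited points. Then, for each such distance $\rho>0$, give the label $j$ to every unlabeled grid ball that contains $x_j$ and has radius in $[\rho/4,\rho/\delta]$.
\end{quote}
A query $q$ is answered by searching for $q$ and returning the last point visited.

\begin{theorem}\label{thm:prod}
Let $1\le p\le\infty$ and $D=dt$. For $n$ points in the $\ell_p$-product of $t$ copies of $\ell_2^d$, this structure answers every ANN query correctly. Its expected space and preprocessing time are $n\log n\cdot O(1/\epsilon)^{D+2}$, and each fixed query takes expected time $O(D\log n)$.
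\end{theorem}

\begin{proof}
We show by induction on $j$ that, after round $j$, the search for any $q$ coincides with the walk of $q$ in $x_1,\dots,x_j$. (Round $1$ does nothing.) Labels never change, and a ball can receive the label $h$ only if it contains $x_h$.

Consider a ball inspected by this walk. If it contains none of $x_1,\dots,x_j$, then it has no label, as required. Otherwise the walk jumps to the first point $x_h$ in the ball, where $2\le h\le j$. The ball had no label before round $h$. By induction, the search in round $h$ followed the walk of $x_h$ in $x_1,\dots,x_{h-1}$. So, by Lemma~\ref{lem:scales}, the ball received the label $h$ in that round. This completes the induction.

Correctness now follows from Lemma~\ref{lem:walk}(c), since $\beta^{-7}\le1+\epsilon$. Each step of a search takes expected time $O(D)$, so Lemma~\ref{lem:walk}(d) gives the query time.

The search in round $j$ is an initial segment of the walk of $x_j$ in the whole sequence. Applying Lemma~\ref{lem:walk}(d) with each input point as $q$, we see that all rounds together visit at most $n(1+\ln n)$ points in expectation. Each visit gives rise to $O(\delta^{-1}\log\delta^{-1})$ radii, and each radius costs $O(1/\epsilon)^D$ by Lemma~\ref{lem:grid}(b). This bounds the preprocessing time, and hence the space.
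\end{proof}

\section{Polygonal Curves}\label{sec:curves}

We pass from products to curves by trying all pairings, as in~\cite{EP}.

\begin{definition}[$\ell_p$-distance]\label{def:dist}
A \emph{traversal} of type $(a,b)$ is a sequence $T=(i_1,j_1),\dots,(i_t,j_t)$ that leads from $(1,1)$ to $(a,b)$ by steps $(1,0)$, $(0,1)$ and $(1,1)$. For curves $V=(v_1,\dots,v_a)$ and $Q=(q_1,\dots,q_b)$, put $V_T=(v_{i_1},\dots,v_{i_t})$ and $Q^T=(q_{j_1},\dots,q_{j_t})$. The \emph{$\ell_p$-distance} of $V$ and $Q$ is
\[
\dist_p(V,Q)=\min_T\|V_T-Q^T\|_{p,2},
\]
where $T$ ranges over the traversals of type $(a,b)$.
\end{definition}

\begin{theorem}\label{thm:curves}
Let $1\le p\le\infty$ and $\epsilon\in(0,1/2]$. For $n$ curves of at most $m$ vertices in $\RR^d$, there is a randomized ANN structure under $\dist_p$ that answers every query of at most $m$ vertices correctly. Its expected space and preprocessing time are
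\[
n\log n\cdot O(1/\epsilon)^{2dm+1},
\]
and each fixed query takes expected time $O(9^m dm\log n)$.
\end{theorem}

\begin{proof}
A traversal of type $(a,b)$ with $a,b\le m$ makes at most $2m-2$ steps, each of three possible kinds. So there are fewer than $9^m$ such traversals in total. For each of them, say $T$ of type $(a,b)$, build the structure of Theorem~\ref{thm:prod} on the points $V_T$, where $V$ ranges over the data curves with $a$ vertices, if there are any. The dimension is $D\le(2m-1)d$.

Given a query $Q$ with $b$ vertices, consider every stored traversal $T$ of type $(a,b)$, for any $a$, and query its structure with $Q^T$. This yields a curve $V$ together with the cost $\|V_T-Q^T\|_{p,2}$. Return the curve $W$ of least cost.

Let $V^*$ be a nearest neighbor of $Q$, and let $T^*$ attain $\dist_p(V^*,Q)$. The structure for $T^*$ yields a cost of at most $(1+\epsilon)\,\dist_p(V^*,Q)$. The cost of $W$ is no larger, and it is at least $\dist_p(W,Q)$. So $W$ is a correct answer. The bounds are those of Theorem~\ref{thm:prod} multiplied by $9^m$.
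\end{proof}

\begin{remark}
To obtain the form stated in~\cite{EP}, abort the preprocessing, or a query, once it exceeds four times its expected bound. All bounds then hold in the worst case. By Markov's inequality, each fixed query is answered with probability at least $1/2$, and independent copies amplify this probability. Finally, $m\,9^m\le2^{4m}$ and $O(1/\epsilon)^{2dm+1}\le2^{O(dm\log(1/\epsilon))}$, so the bounds in the first three rows of Table~\ref{tab} all follow.
\end{remark}

\paragraph{Discrete Fr\'echet Distance and Dynamic Time Warping.}
These are the cases $p=\infty$ and $p=1$ of Theorem~\ref{thm:curves}. In particular, DFD does not have to be approximated by a large finite $p$.

\begin{corollary}
Under both DFD and DTW, the ANN problem can be solved with expected space and preprocessing time $n\log n\cdot(1/\epsilon)^{O(dm)}$ and expected query time $O(d\,2^{4m}\log n)$.
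\end{corollary}

\section{Conclusion}

The theorem of Emiris and Psarros follows from a count of lattice points, a count of prefix minima, and the triangle inequality. Theorem~\ref{thm:prod} holds, with the same proof, for any norm that satisfies~\eqref{eq:norm} and can be evaluated in linear time.

The factor $9^m$ in the query time comes from handling the traversals separately, which makes the triangle inequality available in Lemma~\ref{lem:scales}. It would be interesting to find a version of that lemma for DTW itself, and so obtain an equally simple structure with query time polynomial in $m$.

\end{document}
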